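\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Rem}[theorem]{Remark}

\newcommand{\im}{\operatorname{im}}
\newcommand{\ar}{\overrightarrow}

\begin{document}

\title[Separating arcs and the atlas bijections]{Separating arcs and a short proof of the atlas bijections for regular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal{M}$ be a regular matroid. Ding proved that a pair of dissecting atlases, at least one of them triangulating, gives a bijection between the bases of $\mathcal{M}$ and its circuit-cocircuit reversal classes, and that this bijection extends to one between orientations and subsets of the ground set. We give a short, self-contained proof of both theorems. We attach a single \emph{separating arc} to any two distinct bases and verify each theorem at that arc. A sign check replaces the 28-case analysis of the original argument, and the Cauchy--Binet formula replaces Gioan's enumeration of reversal classes.
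\end{abstract}

\maketitle

\section{Introduction}

The definitions and statements are gathered in this section, together with a comparison with earlier work. The proofs are in Section~\ref{proofs}. They use only elementary linear algebra and matroid theory.

\subsection{Overview}

Gioan \cite{G} showed that a regular matroid has as many bases as it has classes of orientations under circuit and cocircuit reversals. The Jacobian group acts simply transitively on these classes \cite{BBY}, and any bijection between bases and classes carries the action over to the bases. Such bijections arise from Bernardi's work on ribbon graphs \cite{Bernardi} and from the zonotopal construction of Backman, Baker, and Yuen \cite{BBY}. The main theorem of Ding \cite{D}, which is Theorem~\ref{main1} below, covers both families. Ding also extends each of the resulting bijections to all subsets of the ground set (Theorem~\ref{main2}), generalizing \cite{D0}.

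We reprove these two theorems in full. The idea is that two distinct bases determine two sets of arcs, $X$ and $Y$. When the external atlas is dissecting, $X$ contains a signed cocircuit. When the internal atlas is triangulating, $Y$ meets every signed cocircuit. So the cocircuit in $X$ has an arc in $Y$, and this arc is enough to prove both theorems. We do not treat the results of \cite{D} on Lawrence polytopes, on which the two theorems do not depend.

The plan is as follows.
\begin{enumerate}
\item[\ref{regular}] We fix notation for regular matroids.
\item[\ref{four}] We recall fourientations and atlases.
\item[\ref{statements}] We state the two theorems.
\item[\ref{separating}] We define separating arcs and state the key lemma.
\item[\ref{earlier}] We compare the argument with the known ones.
\item[\ref{proofs}] We prove the key lemma and the two theorems.
\end{enumerate}

\subsection{Notation and terminology: regular matroids}\label{regular}

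Throughout, $\mathcal{M}$ is a regular matroid of rank $r$ on a set $E$ of \emph{edges}, and $M$ is a totally unimodular matrix with $r$ rows that represents it. (An empty determinant is $1$.) We call the vectors in $\ker_{\mathbb R} M$ \emph{flows} and those in $\im_{\mathbb R} M^T$ \emph{coflows}. The two spaces are orthogonal complements in $\mathbb{R}^E$.

The support of a nonzero flow is dependent, so it contains a circuit. A coflow that vanishes on a basis is zero, so the support of a nonzero coflow meets every basis and hence contains a cocircuit. Each circuit supports exactly two flows with entries in $\{0,\pm1\}$, which are the \emph{signed circuits}. \emph{Signed cocircuits} are the coflows defined in the same way; see \cite{SW}.

The two \emph{arcs} of an edge are the corresponding unit vector and its negative. For $z\in\mathbb{R}^E$ and an arc $a$, we write $z(a)=\langle z,a\rangle$. Let $X$ be a set of arcs. We say that $z$ is \emph{nonnegative on $X$} if $z(a)\geq 0$ for all $a\in X$. We write $-X$ for the set of opposite arcs, $X^c$ for the complement of $X$ among all arcs, and $X|_S$ for the set of arcs of $X$ whose edges lie in $S\subseteq E$. If $X$ contains no two opposite arcs, we identify it with the sum of its arcs. Thus every $\{0,\pm1\}$-vector is also a set of arcs.

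An \emph{orientation} is a vector $\ar{O}\in\{\pm1\}^E$. \emph{Reversing} a subset $\ar{C}\subseteq\ar{O}$ produces the orientation $\ar{O}-2\ar{C}$. Reversals of signed circuits generate an equivalence relation whose classes are the \emph{circuit reversal classes}. The \emph{cocircuit reversal classes} are defined likewise. Allowing both moves gives the \emph{circuit-cocircuit reversal classes} $[\ar{O}]$.

\subsection{Notation and terminology: fourientations and atlases}\label{four}

A \emph{fourientation} \cite{BH} is an arbitrary set $\ar{F}$ of arcs. Its \emph{potential circuits} are the signed circuits contained in $\ar{F}$, and its \emph{potential cocircuits} are the signed cocircuits contained in $-\ar{F}^c$. The next two definitions come from \cite[Sections 1.4 and 1.5]{D}.

\begin{definition}
An \emph{external atlas} $\mathcal{A}$ assigns to each basis $B$ a fourientation $\ar{B}$ with both arcs of every edge in $B$ and exactly one arc of every other edge. An \emph{internal atlas} $\mathcal{A}^*$ assigns to each basis $B$ a fourientation $\ar{B^*}$ with exactly one arc of every edge in $B$ and both arcs of every other edge. Together they give the orientation
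\[f(B)=\ar{B}\cap\ar{B^*}.\]
\end{definition}

\begin{definition}\label{atlasdef}
For bases $B_1$ and $B_2$, put
\[\ar{F}=\ar{B_1}\cap(-\ar{B_2}),\qquad \ar{F^*}=\bigl(\ar{B_1^*}\cap(-\ar{B_2^*})\bigr)^c.\]
In each item below, the condition is required for all $B_1\neq B_2$.
\begin{enumerate}
\item $\mathcal{A}$ is \emph{dissecting} if $\ar{F}$ has a potential cocircuit.
\item $\mathcal{A}$ is \emph{triangulating} if $\ar{F}$ has no potential circuit.
\item $\mathcal{A}^*$ is \emph{dissecting} if $\ar{F^*}$ has a potential circuit.
\item $\mathcal{A}^*$ is \emph{triangulating} if $\ar{F^*}$ has no potential cocircuit.
\end{enumerate}
\end{definition}

\subsection{The two bijections}\label{statements}

Here is the main theorem.

\begin{theorem}[{\cite[Theorem 1.8]{D}}]\label{main1}
Suppose that $\mathcal{A}$ and $\mathcal{A}^*$ are dissecting and that at least one of them is triangulating. Then $B\mapsto[f(B)]$ is a bijection from the bases of $\mathcal{M}$ to its circuit-cocircuit reversal classes.
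\end{theorem}

\begin{definition}\label{phidef}
Assume the hypotheses of Theorem~\ref{main1}. Given an orientation $\ar{P}$, let $B$ be the basis with $f(B)\in[\ar{P}]$. By Lemma~\ref{split} below, $\ar{P}$ arises from $f(B)$ by reversing pairwise disjoint signed circuits and signed cocircuits. Let $\ar{C}$ be the union of the circuits and $\ar{D}$ the union of the cocircuits. Then
\begin{equation}\label{data}
\ar{P}=f(B)-2\ar{C}-2\ar{D}.
\end{equation}
As $\ar{C}$ is a flow and $\ar{D}$ is a coflow, this equation determines both of them. Writing $C$ and $D$ for their supports, we set
\[\varphi(\ar{P})=(B\cup C)\setminus D.\]
\end{definition}

\begin{theorem}[{\cite[Theorems 1.13 and 2.15]{D}}]\label{main2}
Under the hypotheses of Theorem~\ref{main1}, the following hold.
\begin{enumerate}
\item The map $\varphi$ is a bijection from the orientations of $\mathcal{M}$ to the subsets of $E$. Moreover, it is \emph{tiling}: any two distinct orientations $\ar{P_1}$ and $\ar{P_2}$ disagree on some edge of $\varphi(\ar{P_1})\bigtriangleup\varphi(\ar{P_2})$.
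\item Each circuit reversal class contains exactly one $\ar{P}$ with $\varphi(\ar{P})$ independent.
\item Each cocircuit reversal class contains exactly one $\ar{P}$ with $\varphi(\ar{P})$ spanning.
\end{enumerate}
\end{theorem}

\subsection{Separating arcs}\label{separating}

Let $B_1$ and $B_2$ be bases, possibly equal, and let $\ar{O_i}=f(B_i)$. We sort the arcs of $\ar{O_1}$ and $-\ar{O_2}$ into external and internal ones:
\[X=\ar{O_1}|_{E\setminus B_1}\cup\bigl(-\ar{O_2}|_{E\setminus B_2}\bigr),\qquad Y=\ar{O_1}|_{B_1}\cup\bigl(-\ar{O_2}|_{B_2}\bigr).\]
An arc in both sets must be external for one basis and internal for the other. Thus
\begin{equation}\label{XY}
X\cup Y=\ar{O_1}\cup(-\ar{O_2}),\qquad X\cap Y=\bigl(\ar{O_1}\cap(-\ar{O_2})\bigr)\big|_{B_1\bigtriangleup B_2}.
\end{equation}

\begin{definition}
An arc $a\in X\cap Y$ is \emph{separating} for $(B_1,B_2)$ if $u(a)=0$ for every flow $u$ that is nonnegative on $X$, and $w(a)=0$ for every coflow $w$ that is nonnegative on $Y$.
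\end{definition}

\begin{lemma}\label{key}
If one of $\mathcal{A}$ and $\mathcal{A}^*$ is dissecting and the other is triangulating, then every pair of distinct bases has a separating arc.
\end{lemma}

\begin{Rem}
The hypotheses on the atlases enter our proofs only through Lemma~\ref{key}. So both theorems hold whenever every pair of distinct bases has a separating arc, which is a strictly weaker assumption. Indeed, it passes to direct sums, since one can take a separating arc in a summand where the two bases differ. Now \cite[Example 1.11]{D} gives a graph with dissecting atlases $\mathcal{A}$ and $\mathcal{A}^*$ that are not triangulating. Take the direct sum of two copies of its matroid. On the first copy, pair $\mathcal{A}$ with a triangulating internal atlas, and on the second, pair $\mathcal{A}^*$ with a triangulating external atlas; these exist by \cite[Example 1.9]{D}. Separating arcs exist for the sum, although neither of its atlases is triangulating.
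\end{Rem}

\subsection{Relation to earlier work}\label{earlier}

The closest argument is Ding's own \cite[Section 2]{D}. It assumes that one of the theorems fails, computes $\ar{F}$ and $\ar{F^*}$ edge by edge, and shows that a whole potential cocircuit or circuit of one fourientation is also one of the other. This is done once for Theorem~\ref{main1} and again for Theorem~\ref{main2}, where the computation is a table of 28 classes of edges. Surjectivity in Theorem~\ref{main1} is deduced from Gioan's theorem.

From Ding we take the idea of testing the cocircuit supplied by one atlas against the other atlas. The two difference vectors in the proof of Proposition~\ref{tiling}, their sign property, and the first step of that proof also come from \cite{D}. What is new is the separating arc. It is chosen once, before any reversals are considered, so there is no cocircuit to follow through the reversals and no need for the tables.

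The statements in Section~\ref{prelim} are known, and we include short direct proofs. Lemma~\ref{conformal} is the usual conformal decomposition; see \cite[Lemma 6.7]{Z}. The equivalence of (a) and (c) in Lemma~\ref{split} is shown in the proof of \cite[Theorem 3.3]{GY}. The group in the proof of Lemma~\ref{count} is the Jacobian \cite{BHN,Me}, and the fact that reversal classes embed in it is part of the torsor theorem of \cite{BBY}. We do not assume Gioan's theorem, which has been proved by deletion-contraction \cite{G}, by activities \cite{GY}, and by zonotopal tilings \cite{BBY}.

Finally, Backman, Santos, and Yuen \cite{BSY} use oriented matroid programming to extend the bijection given by two triangulating atlases to all oriented matroids. As they point out, their result does not cover dissections.

\section{The Proofs of Theorem~\ref{main1} and Theorem~\ref{main2}}\label{proofs}

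\subsection{Preliminaries}\label{prelim}

The three lemmas in this subsection do not involve atlases.

\begin{lemma}\label{conformal}
Every nonzero flow $z$ is positive on all the arcs of some signed circuit. A flow with entries in $\{0,\pm1\}$ is a disjoint union of signed circuits. The same holds for coflows and signed cocircuits.
\end{lemma}

\begin{proof}
Among the nonzero flows $v$ such that $v(a)>0$ implies $z(a)>0$, take one of minimal support. That support contains a circuit. Sign it as $\ar{C}$ so that $v$ is positive on at least one of its arcs, and let $t$ be the least positive value of $v$ on these arcs. The flow $v-t\ar{C}$ obeys the same sign condition and has smaller support, so $v=t\ar{C}$. This proves the first claim. If $z$ has entries in $\{0,\pm1\}$, then $\ar{C}\subseteq z$, and we repeat with $z-\ar{C}$. The proof for coflows is identical.
\end{proof}

\begin{lemma}\label{split}
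Let $\ar{O_1}$ and $\ar{O_2}$ be orientations, and let $\delta=\frac12(\ar{O_1}-\ar{O_2})=\ar{O_1}\cap(-\ar{O_2})$. The following are equivalent.
\begin{enumerate}
\item[(a)] $[\ar{O_1}]=[\ar{O_2}]$.
\item[(b)] $\delta=u+w$ for an integer flow $u$ and an integer coflow $w$.
\item[(c)] $\delta$ is a disjoint union of signed circuits and signed cocircuits.
\end{enumerate}
\end{lemma}

\begin{proof}
The implications (c)$\Rightarrow$(a)$\Rightarrow$(b) follow from the definition of a reversal. Assume (b). Two integers whose sum lies in $\{0,\pm1\}$ cannot have a positive product, so $u_ew_e\leq0$ for each edge $e$. These products add up to $\langle u,w\rangle=0$, so they all vanish. Hence $\delta$ is the disjoint union of $u$ and $w$, and Lemma~\ref{conformal} gives (c).
\end{proof}

\begin{lemma}\label{count}
The number of circuit-cocircuit reversal classes is at most the number of bases.
\end{lemma}

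\begin{proof}
By the Cauchy--Binet formula, $\det(MM^T)$ is the sum of the squares of the $r\times r$ minors of $M$, which is the number of bases. This is therefore the order of the group $\mathbb{Z}^r/MM^T\mathbb{Z}^r$. Send each orientation $\ar{O}$ to the class of $\frac12M(\ar{O}+\mathbf{1})$ in this group, where $\mathbf 1$ is the all-ones vector. If $\ar{O_1}$ and $\ar{O_2}$ have the same image, then $M\delta=MM^Tp$ for some $p\in\mathbb{Z}^r$, with $\delta$ as in Lemma~\ref{split}. So $\delta$ is the sum of the integer flow $\delta-M^Tp$ and the integer coflow $M^Tp$, and $[\ar{O_1}]=[\ar{O_2}]$.
\end{proof}

\subsection{Proof of Lemma~\ref{key}}

The complement of $\ar{B_i}$ is $-\ar{O_i}|_{E\setminus B_i}$, and the complement of $\ar{B_i^*}$ is $-\ar{O_i}|_{B_i}$. Hence $\ar{F}=-X^c$ and $\ar{F^*}=-Y$. Since the signed circuits and the signed cocircuits are closed under negation, the conditions of Definition~\ref{atlasdef} read as follows.
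\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
 & dissecting & triangulating\\
\hline
$\mathcal{A}$ & $X$ contains a signed cocircuit & $X$ meets every signed circuit\\
\hline
$\mathcal{A}^*$ & $Y$ contains a signed circuit & $Y$ meets every signed cocircuit\\
\hline
\end{tabular}
\end{center}

\begin{proof}[Proof of Lemma~\ref{key}]
Suppose that $\mathcal{A}$ is dissecting and $\mathcal{A}^*$ is triangulating. Choose a signed cocircuit $\ar{K}\subseteq X$ and an arc $a\in\ar{K}\cap Y$. We show that $a$ is separating.

Let $u$ be a flow that is nonnegative on $X$. Its values on the arcs of $\ar{K}$ are nonnegative and add up to $\langle u,\ar{K}\rangle=0$, so $u(a)=0$. Let $w$ be a coflow that is nonnegative on $Y$. If $w\neq0$, then Lemma~\ref{conformal}, applied to $-w$, gives a signed cocircuit on whose arcs $w$ is negative. This cocircuit would miss $Y$, so $w=0$.

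In the other case, exchange $X$ with $Y$, flows with coflows, and circuits with cocircuits.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}

\begin{proof}
Suppose that $B_1\neq B_2$ and $[\ar{O_1}]=[\ar{O_2}]$, where $\ar{O_i}=f(B_i)$. By Lemma~\ref{split}, the set $\ar{O_1}\cap(-\ar{O_2})$ is a union of signed circuits and signed cocircuits. Each of them lies in both $\ar{O_1}$ and $-\ar{O_2}$, so it is nonnegative on $X\cup Y$. Hence none of them contains a separating arc. But a separating arc exists by Lemma~\ref{key}, and it lies in $\ar{O_1}\cap(-\ar{O_2})$ by \eqref{XY}. This contradiction shows that $B\mapsto[f(B)]$ is injective. By Lemma~\ref{count}, it is bijective.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}

We keep the hypotheses of Theorem~\ref{main1} and begin with the tiling property.

\begin{proposition}\label{tiling}
Let $\ar{P_1}$ and $\ar{P_2}$ be orientations, and let $S_i=\varphi(\ar{P_i})$. If $\ar{P_1}$ and $\ar{P_2}$ agree on $S_1\bigtriangleup S_2$, then $\ar{P_1}=\ar{P_2}$.
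\end{proposition}

\begin{proof}
Write $\ar{P_i}=\ar{O_i}-2\ar{C_i}-2\ar{D_i}$ with $\ar{O_i}=f(B_i)$, as in \eqref{data}. By Definition~\ref{phidef}, the sets $\ar{C_i}$ and $\ar{D_i}$ lie in $\ar{O_i}\cap(-\ar{P_i})$, we have $C_i\subseteq S_i$ and $D_i\cap S_i=\emptyset$, and
\begin{equation}\label{untouched}
\text{if } e\notin C_i\cup D_i,\text{ then }\ar{P_i}\text{ agrees with }\ar{O_i}\text{ on }e,\text{ and } e\in S_i\Leftrightarrow e\in B_i.
\end{equation}

The set $C_2\cap D_1$ lies in $S_2\setminus S_1$, so $\ar{C_2}$ and $\ar{D_1}$ agree on it. Therefore $|C_2\cap D_1|=\langle\ar{C_2},\ar{D_1}\rangle=0$. By symmetry, $C_1\cap D_2$ is empty too.

\textbf{Claim.} The flow $u=\ar{C_1}-\ar{C_2}$ is nonnegative on $X$, and the coflow $w=\ar{D_1}-\ar{D_2}$ is nonnegative on $Y$.

Let $a\in\ar{O_1}$ be an arc of an edge $e$, and suppose that $u(a)<0$ or $w(a)<0$. In the first case $a\in\ar{C_2}$ and $e\notin C_1$. In the second case $a\in\ar{D_2}$ and $e\notin D_1$. Either way, the previous paragraph gives $e\notin C_1\cup D_1$. So $a\in\ar{P_1}$, while $-a\in\ar{P_2}$. Thus $e\notin S_1\bigtriangleup S_2$, and \eqref{untouched} gives $e\in B_1\Leftrightarrow e\in S_2$. It follows that $e\in B_1$ in the first case and $e\notin B_1$ in the second. In other words, $u$ is nonnegative on $\ar{O_1}|_{E\setminus B_1}$ and $w$ is nonnegative on $\ar{O_1}|_{B_1}$. Exchanging the indices negates $u$ and $w$ and gives the rest of the claim.

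Suppose that $B_1\neq B_2$, and let $a$ be a separating arc, with edge $e$. By the claim, $u(a)=w(a)=0$. Since $a\in\ar{O_1}\cap(-\ar{O_2})$, we have $\ar{C_1}(a)\geq0\geq\ar{C_2}(a)$ and $\ar{D_1}(a)\geq0\geq\ar{D_2}(a)$, so all four values are zero. By \eqref{XY} and \eqref{untouched}, the edge $e$ lies in $S_1\bigtriangleup S_2$, and $\ar{P_1}$ and $\ar{P_2}$ disagree on it. This is a contradiction.

Hence $B_1=B_2$. Now $X$ contains both arcs of each edge outside $B_1$, and $Y$ contains both arcs of each edge in $B_1$. By the claim, the flow $u$ is supported on $B_1$ and the coflow $w$ vanishes on $B_1$. So $u=w=0$, and $\ar{P_1}=\ar{P_2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
(1) By Proposition~\ref{tiling}, the map $\varphi$ is tiling, and in particular injective. Its domain and codomain both have $2^{|E|}$ elements.

(2) Write $\ar{P}$ as in \eqref{data}. If $\ar{C}=0$, then $\varphi(\ar{P})\subseteq B$, and otherwise $\varphi(\ar{P})$ contains a circuit. So $\varphi(\ar{P})$ is independent exactly when $\ar{C}=0$. A circuit reversal preserves $[\ar{P}]$ and changes $\ar{P}$ by a flow, so it preserves $B$ and $\ar{D}$. Thus the only orientation in the circuit reversal class of $\ar{P}$ that can have $\ar{C}=0$ is $f(B)-2\ar{D}$. This orientation does belong to the class, because it is obtained from $\ar{P}$ by reversing the disjoint signed circuits that form $-\ar{C}$.

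(3) If $\ar{D}=0$, then $\varphi(\ar{P})\supseteq B$, and otherwise $\varphi(\ar{P})$ misses a cocircuit. So $\varphi(\ar{P})$ is spanning exactly when $\ar{D}=0$. As in (2), the unique such orientation in the cocircuit reversal class of $\ar{P}$ is $f(B)-2\ar{C}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHN} R.~Bacher, P.~de la Harpe, and T.~Nagnibeda, \emph{The lattice of integral flows and the lattice of integral cuts on a finite graph}, Bull. Soc. Math. France \textbf{125} (1997), 167--198.

\bibitem{BBY} S.~Backman, M.~Baker, and C.~H.~Yuen, \emph{Geometric bijections for regular matroids, zonotopes, and Ehrhart theory}, Forum Math. Sigma \textbf{7} (2019), e45.

\bibitem{BH} S.~Backman and S.~Hopkins, \emph{Fourientations and the Tutte polynomial}, Res. Math. Sci. \textbf{4} (2017).

\bibitem{BSY} S.~Backman, F.~Santos, and C.~H.~Yuen, \emph{Extension-lifting bijections for oriented matroids}, arXiv:1904.03562.

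\bibitem{Bernardi} O.~Bernardi, \emph{Tutte polynomial, subgraphs, orientations and sandpile model: new connections via embeddings}, Electron. J. Combin. \textbf{15} (2008), R109.

\bibitem{D0} C.~Ding, \emph{Geometric bijections between spanning subgraphs and orientations of a graph}, J. Lond. Math. Soc. \textbf{108} (2023), 1082--1120.

\bibitem{D} C.~Ding, \emph{A framework unifying some bijections for graphs and its connection to Lawrence polytopes}, Comb. Theory \textbf{5} (2025), no.~2, \#10. Numbering follows arXiv:2306.07376.

\bibitem{G} E.~Gioan, \emph{Circuit-cocircuit reversing systems in regular matroids}, Ann. Comb. \textbf{12} (2008), 171--182.

\bibitem{GY} E.~Gioan and C.~H.~Yuen, \emph{On the number of circuit-cocircuit reversal classes of an oriented matroid}, Discrete Math. \textbf{342} (2019), 1056--1059.

\bibitem{Me} C.~Merino, \emph{Matroids, the Tutte polynomial and the chip firing game}, Ph.D. thesis, University of Oxford, 1999.

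\bibitem{SW} Y.~Su and D.~G.~Wagner, \emph{The lattice of integer flows of a regular matroid}, J. Combin. Theory Ser. B \textbf{100} (2010), 691--703.

\bibitem{Z} G.~M.~Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\end{document}
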